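\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\td}{\mathcal{T}}

\title{Planar Quasi-$k$-Trees from Arbitrary Tree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merker, Schneider, and Ueckerdt recently proved that, for $k\geq 3$, the planar graphs of treewidth at most $k$ are the subgraphs of \emph{planar quasi-$k$-trees}.
We give a short, self-contained proof of this characterization.
The original argument needs a tree decomposition whose adhesion sets induce cycles.
Ours takes any tree decomposition of a triangulation, leaves it unchanged, and inserts the vertices greedily so that every face stays inside a bag.
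\end{abstract}

\noindent\textbf{Keywords:} planar graphs, treewidth, planar quasi-$k$-trees, Helly property

\section{Introduction}

A graph class is much easier to work with if its members can be built one vertex at a time.
For treewidth at most $k$, such a description is provided by $k$-trees, but these are not planar once $k\geq 4$.
For $k=3$, the two notions fit together: every planar graph of treewidth at most $3$ is contained in a \emph{planar $3$-tree}, a triangulation grown from a triangle by placing vertices of degree $3$ into inner faces~\cite{EC,KV}.

Merker, Schneider, and Ueckerdt~\cite{MSU} extended this to all $k\geq 3$, building on a definition and a conjecture of F\"orster for $k=4$.
Their \emph{planar quasi-$k$-trees} are grown from a cycle by placing vertices into inner faces, where the graph has to stay connected and no face may ever have more than $k$ vertices.
Their main theorem says that the subgraphs of these graphs are precisely the planar graphs of treewidth at most $k$.

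After passing to a triangulation by a result of Biedl and Ruiz Vel\'azquez~\cite{BR}, the proof in~\cite{MSU} has three stages.
First, the minimal separators of a triangulation are shown to induce cycles.
Second, a tree decomposition is chosen to minimize a deficiency sequence lexicographically, and a cut-and-paste argument shows that its adhesion sets induce cycles.
Third, the faces of the graphs induced by its bags are analyzed, and vertex-orderings for its subtrees are merged recursively.
There are other ways through the second stage.
Hendrey, Hickingbotham, Hodor, and Wood~\cite{HHHW} show that the adhesion sets of a \emph{refined} tree decomposition of a $3$-connected planar graph are minimal separators, and one can also draw on the theory of minimal chordal completions (see~\cite{BMT} for the planar case).
These routes still select an extremal decomposition, and they leave the other two stages in place.

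\paragraph{Our Contribution.}
We replace all three stages by a greedy procedure that works with any tree decomposition.
Suppose that we have built a connected induced subgraph of a triangulation, and that $f$ is a face of it that is not yet filled and whose vertices lie in a common bag.
Their neighbors inside $f$ form a connected set, so by the Helly property of subtrees, some bag contains the vertices of $f$ together with one such neighbor $v$.
This single bag shows that $f$ has at most $k$ vertices, provides the next vertex $v$ to insert, and contains all faces that the insertion creates.

The two facts behind this step, Lemmas~\ref{le:bag} and~\ref{le:ring}, are folklore and take a few lines each.
What we contribute is the observation that they suffice.

\paragraph{Organization of the Paper and Results.}
Section~\ref{se:prelim} lists the textbook facts we use.
In Section~\ref{se:quasi} we recall the definition of planar quasi-$k$-trees and prove the characterization, including the addition from~\cite{MSU} that no new vertices are needed.

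\begin{theorem}[Merker, Schneider, and Ueckerdt~\cite{MSU}]\label{thm:main}
Let $k\geq 3$ and let $G$ be a planar graph.
The treewidth of $G$ is at most $k$ if and only if some planar quasi-$k$-tree $H$ contains $G$ as a subgraph.
If $G$ has at least three vertices, then $H$ can be chosen with $V(H)=V(G)$.
\end{theorem}

The core of the proof is the following statement about triangulations.

\begin{theorem}\label{thm:greedy}
Let $k\geq 3$, let $G$ be a plane triangulation, and let $\td$ be any tree decomposition of $G$ of width at most $k$.
Then $G$, with its given embedding, has a $k$-construction sequence such that at every step, the vertices of each face lie in a common bag of $\td$.
\end{theorem}

The reduction to triangulations is quoted in~\cite{MSU}.
To keep the paper self-contained, we prove it in Section~\ref{se:triangulating}, again using Lemma~\ref{le:bag}.
Section~\ref{se:open} discusses the resulting algorithm and closes with a question.

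\subsection{Preliminaries}\label{se:prelim}

Graphs are finite and simple, and subgraphs of a plane graph carry the inherited embedding.
For a face $f$, we write $V(f)$ for the set of vertices incident to $f$ and call $|V(f)|$ the \emph{size} of $f$.
A \emph{plane triangulation} is a plane graph in which every face, including the outer one, is bounded by a triangle.
A plane graph on at least three vertices that is not a triangulation has two non-adjacent vertices on a common face~\cite[Proposition~4.2.8]{Diestel}.
In a connected plane graph with at least one edge, the boundary of each face is traced by a single closed walk.
If one face is incident to all vertices of a plane graph, then the graph is outerplanar and each other face is bounded by an induced cycle.

\paragraph{Treewidth.}
A \emph{tree decomposition} of $G$ is a tree $\td$ whose nodes carry subsets of $V(G)$, called \emph{bags}, such that the ends of each edge share a bag and the bags containing any given vertex form a non-empty subtree.
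Its \emph{width} is the largest size of a bag minus one, and the least possible width is the \emph{treewidth} of $G$.
We call a non-empty set $R\subseteq V(G)$ \emph{connected} if $G[R]$ is connected.
The bags meeting a connected set form a subtree, because the subtrees of adjacent vertices intersect.
Every clique is contained in a bag, and hence gluing two graphs of treewidth at most $k$ along a clique gives a graph of treewidth at most $k$.
Finally, outerplanar graphs have treewidth at most~$2$.

\section{Planar Quasi-$k$-Trees}\label{se:quasi}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:greedy}.
Given distinct vertices $v_1,v_2,\dots$ of a graph $G$, we abbreviate $G[\{v_1,\dots,v_i\}]$ by $G_i$.

\begin{definition}[\cite{MSU}]\label{def:quasi}
Let $k\geq 3$.
An ordering $(v_1,\dots,v_n)$ of the vertices of a plane graph $G$ is a \emph{$k$-construction sequence} if
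\begin{itemize}
\item for some $\ell\leq k$, the graph $G_\ell$ is a cycle and is the boundary of the outer face of $G$,
\item none of $G_1,\dots,G_n$ has a face of size larger than $k$, and
\item all of $G_1,\dots,G_n$ are connected.
\end{itemize}
A \emph{planar quasi-$k$-tree} is a graph that has a $k$-construction sequence for some planar embedding.
\end{definition}

We begin with the easy direction of Theorem~\ref{thm:main}, for which we repeat the argument of~\cite{MSU}.

\begin{lemma}[\cite{MSU}]\label{le:easy}
A plane graph $G$ with a $k$-construction sequence has treewidth at most $k$.
\end{lemma}

\begin{proof}
For $i=\ell,\dots,n$, we find a tree decomposition of $G_i$ of width at most $k$ in which $V(f)$ lies in a bag for every face $f$ of $G_i$.
One bag suffices for $G_\ell$.
If $v_{i+1}$ lies in the face $f$ of $G_i$, attach the new bag $V(f)\cup\{v_{i+1}\}$ to a bag containing $V(f)$.
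The new bag has at most $k+1$ vertices and covers all new edges and all new faces.
\end{proof}

For the other direction, we maintain the same invariant, but now the tree decomposition is given and the ordering has to be found.
We need one lemma on tree decompositions and one on triangulations.
The first is a special case of the Helly property for subtrees of a tree.

\begin{lemma}\label{le:bag}
Let $\td$ be a tree decomposition of a graph $G$, let $K$ be a subset of a bag, and let $R\subseteq V(G)$ be a connected set in which every vertex of $K$ has a neighbor.
Then some bag contains $K$ and a vertex of $R$.
\end{lemma}

\begin{proof}
Let $X$ be a bag containing $K$, let $\td_R$ be the subtree of bags meeting $R$, and let $Y$ be the bag of $\td_R$ closest to $X$.
Each $x\in K$ lies in $X$ and, having a neighbor in $R$, in some bag of $\td_R$.
The path between these two bags contains $Y$, so $x\in Y$.
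\end{proof}

The second lemma supplies the set $R$.

\begin{lemma}\label{le:ring}
Let $G$ be a plane triangulation, let $S\subseteq V(G)$ be connected with $|S|\geq 3$, and let $f$ be a face of $G[S]$ with a vertex of $G$ in its interior.
Then there is a connected set $R$ of vertices in the interior of $f$ such that every vertex of $V(f)$ has a neighbor in $R$, and every vertex of $R$ has a neighbor in $V(f)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be the closed boundary walk of $f$, traversed with $f$ on the left and with indices modulo $m$.
It may repeat vertices and edges.
Let $t_j$ be the third vertex of the face of $G$ to the left of $x_jx_{j+1}$.
If $t_j$ were in $S$, this face of $G$ would be a face of the induced subgraph $G[S]$ and hence equal to $f$, although $f$ contains a vertex.
So $t_j\notin S$.

Now consider the edges of $G$ that leave $x_j$ strictly within the angle of $f$ between $x_{j-1}x_j$ and $x_jx_{j+1}$.
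In the order around $x_j$, the first is $x_jt_{j-1}$ and the last is $x_jt_j$.
None of them belongs to $G[S]$, so their other ends are not in $S$ and lie in the interior of $f$.
As $G$ is a triangulation, these ends form a path $P_j$ from $t_{j-1}$ to $t_j$, possibly a single vertex.
Since $P_j$ and $P_{j+1}$ share $t_j$, the set $R=V(P_1)\cup\dots\cup V(P_m)$ is connected.
Both conditions on neighbors hold because $x_j$ is adjacent to all of $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $n=|V(G)|$.
We choose the vertices one by one so that for $i=3,\dots,n$,
\begin{equation}\label{eq:inv}
\text{$G_i$ is connected, and for each face $f$ of $G_i$, some bag of $\td$ contains $V(f)$.}\tag{$*$}
\end{equation}
Let $v_1,v_2,v_3$ be the vertices of the outer triangle.
They form a clique, so \eqref{eq:inv} holds for $i=3$.

Assume \eqref{eq:inv} for some $i$ with $3\leq i\leq n$, and let $f$ be any face of $G_i$.
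If no vertex of $G$ lies in the interior of $f$, then neither does an edge, as $G_i$ is induced.
In this case, $f$ is a face of $G$ and has size $3\leq k$.
Otherwise, apply Lemma~\ref{le:bag} to $K=V(f)$ and the set $R$ from Lemma~\ref{le:ring}.
We obtain a vertex $v_f$ in the interior of $f$ that has a neighbor in $V(f)$, and a bag containing $V(f)\cup\{v_f\}$.
Since $v_f\notin V(f)$ and bags have at most $k+1$ vertices, $f$ again has size at most~$k$.

If $i<n$, pick any face $f$ of the second kind and put $v_{i+1}=v_f$.
Then $G_{i+1}$ is connected.
Each face of $G_{i+1}$ that is not a face of $G_i$ is contained in $f$, so its vertices belong to $V(f)\cup\{v_f\}$, which lies in a bag.
Thus \eqref{eq:inv} holds for $i+1$.

In the end, $G_3$ bounds the outer face, and $G_3,\dots,G_n$ are connected and have faces of size at most $k$, each within a bag.
The same is clear for $G_1$ and $G_2$.
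\end{proof}

To get from triangulations to all planar graphs, we use the following known lemma, whose proof is given in Section~\ref{se:triangulating}.

\begin{lemma}[\cite{BR,DMNW}]\label{le:triangulate}
Let $k\geq 3$.
Every plane graph with at least three vertices and treewidth at most $k$ can be extended, by adding edges only, to a plane triangulation of treewidth at most $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subgraphs of planar quasi-$k$-trees have treewidth at most $k$ by Lemma~\ref{le:easy}.
Conversely, let $G$ be planar with treewidth at most $k$.
If $G$ has fewer than three vertices, take a triangle for $H$.
Otherwise, embed $G$ and let $H$ be the triangulation on $V(G)$ given by Lemma~\ref{le:triangulate}.
By Theorem~\ref{thm:greedy}, $H$ is a planar quasi-$k$-tree.
\end{proof}

\section{Treewidth-Preserving Triangulations}\label{se:triangulating}

Lemma~\ref{le:triangulate} is due to Biedl and Ruiz Vel\'azquez~\cite{BR}.
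The version with a prescribed embedding is stated by Kratochv\'{\i}l and Vaner~\cite{KV} for $k=3$, and by Dujmovi\'c, Morin, Norin, and Wood~\cite[Lemma~9]{DMNW} for all $k$.
Like the latter, we add one edge at a time.

\begin{proof}[Proof of Lemma~\ref{le:triangulate}]
Let $G$ be such a plane graph, and let $\td$ be a tree decomposition of $G$ of width at most $k$.
If $G$ is not a triangulation, then some face $f$ is incident to two non-adjacent vertices $x$ and $y$.
It suffices to draw some new edge in $f$ while keeping the treewidth at most $k$.
If two non-adjacent vertices of $V(f)$ share a bag, we join them and keep $\td$.
So assume that any two vertices of $V(f)$ that share a bag are adjacent.
We show that $xy$ can be added.

Let $O=G[V(f)]$, and let $C$ be an induced cycle of $O$ with an edge $ab$.
By Lemma~\ref{le:bag} with $K=\{a,b\}$ and $R=V(C)\setminus K$, a third vertex of $C$ shares a bag with $a$ and $b$.
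It is therefore adjacent to both, so $C$ is a triangle.

Now $f$ is also a face of $O$, and it is incident to all vertices of $O$.
Hence $O$ is outerplanar, and each of its other faces is bounded by an induced cycle, that is, by a triangle.
All vertices and edges of $G$ that are not in $O$ lie in these other faces.
Thus $G+xy$ arises from $O+xy$ by gluing on subgraphs of $G$ along triangles.
These subgraphs have treewidth at most $k$.
The graph $O+xy$ has treewidth at most $3\leq k$, as we can add $x$ to every bag of a tree decomposition of $O$ of width at most $2$.
So $G+xy$ has treewidth at most $k$.
\end{proof}

\section{Open Questions}\label{se:open}

Merker, Schneider, and Ueckerdt~\cite{MSU} ask how quickly a $k$-construction sequence of an $n$-vertex triangulation can be found, and they expect this problem to be fixed-parameter tractable in $k$.
The proof of Theorem~\ref{thm:greedy} confirms this expectation.
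Suppose we are given a tree decomposition of width at most $k$ with $O(n)$ bags.
In each step, we find an unfilled face $f$ and mark the sets $V(f)$ and $R$ in time $O(n)$.
Scanning all bags for one that contains $V(f)$ and meets $R$ takes time $O(kn)$.
The total time is thus $O(kn^2)$, and Bodlaender's algorithm~\cite{Bodlaender} provides a suitable tree decomposition in time $2^{O(k^3)}n$.

When all adhesion sets of the given decomposition induce cycles, time $O(kn)$ is enough~\cite{MSU}.
We have seen that this assumption is not needed for the existence of the sequence, and it may not be needed for the running time either.

\begin{question}
Given a plane triangulation on $n$ vertices and an arbitrary tree decomposition of it with width $k\geq 3$ and $O(n)$ bags, can a $k$-construction sequence be found in time $O(kn)$?
\end{question}

\end{document}
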